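# Framed polytopes and weak higher categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Voevodsky asserted that the faces of a convex polytope, oriented by a frame, freely generate a higher category. Laplante-Anfossi, Medina-Mardones and Padrol showed that cellular loops defeat this assertion in the classical formalisms of pasting diagrams. We prove that it holds for weak higher categories: every polytope, with every frame, generates an $(\infty,\infty)$-category with one free cell for each face. The construction is the only one compatible with refinements of normal fans, and it turns Cartesian products into Gray products. It rests on the fact that adding to a polytope its iterated monotone path polytopes removes all loops. The same argument makes associahedra, multiplihedra, permutahedra and operahedra into strong Steiner diagrams. The categories obtained are not strict in general: we give a framed $6$-polytope whose space of $4$-cells is not discrete. In particular, framed polytopes need not be frame-acyclic.

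## 1. Introduction

The orientals and the Gray cubes are higher categories freely generated by the faces of a simplex or a cube. Kapranov and Voevodsky [KV91] announced that every convex polytope gives rise to such a category. A generic frame divides the facets of each face into a source and a target, and the face should be a morphism from the composite of the former to the composite of the latter.

Laplante-Anfossi, Medina-Mardones and Padrol [LMP25] proved that this recipe gives a pasting diagram in the sense of Steiner [Ste04] exactly when there are no *cellular loops*. They also showed that large random simplices have loops, and that some polytopes have them for every frame. The pasting theorems for weak higher categories in [Cam23a], [Cha26] and [Mod26, Thm. 6.4.5] likewise assume some form of acyclicity.

A loop does not by itself prevent free generation, as directed graphs show. The difficulty is to produce composites for the source and target of each face, and to identify their boundaries coherently. In Part 4 we do this with no hypothesis on the polytope or the frame.

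*Theorem.* Every framed polytope $P$ determines an $(\infty,\infty)$-category $\mathcal K(P)$, built by freely attaching one $k$-cell for each $k$-face, from a composite of its source facets to a composite of its target facets. Up to a contractible space of choices, $\mathcal K$ is the only such assignment compatible with refinements of normal fans. If $P$ has no cellular loops, $\mathcal K(P)$ is the strict $\omega$-category of its Steiner diagram.

The precise statements are 4.2.3, 4.3.2 and 4.5.2. We obtain $\mathcal K(P)$ as a localization of the category of a larger, loop-free polytope. Write $\Sigma P$ for the monotone path polytope of $P$, whose faces are its coherent cellular strings [BS92, BKS94]. In Part 3 we prove the following.

*Theorem.* For every framed polytope $P\subset\mathbb R^d$, the Minkowski sum $P+\Sigma P+\dots+\Sigma^{d-1}P$ is a strong Steiner diagram.

The proof gives a positive criterion for loop-freeness, of the kind sought in [LMP25, §4.5]. The infinite families treated in [LMP25] and [GH26] come from simplices, cubes and cross-polytopes. The criterion adds the classical polytopes of coherence theory.

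*Theorem.* Associahedra, multiplihedra, permutahedra and operahedra of every dimension have admissible frames making them strong Steiner diagrams.

In [LMP25, §5.2] the authors ask for a product of framed polytopes inducing the Gray tensor product on chains. In §4.4 we obtain this at the level of weak categories.

*Theorem.* For the concatenated frame, $\mathcal K(P\times Q)\simeq\mathcal K(Q)\otimes\mathcal K(P)$.

One might expect $\mathcal K(P)$ always to be a strict $\omega$-category with discrete spaces of cells. Part 5 shows that it is not.

*Theorem.* There is a framed $6$-polytope $P$ with ten vertices for which the space of $4$-cells of $\mathcal K(P)$ is not discrete. This polytope is not frame-acyclic.

The last assertion answers a question from [LMP25, §8.5]. It also places framed polytopes outside the scope of Chanavat's pasting theorem [Cha26].

Our resolution is a linear form of cylindrical decomposition, close in spirit to the meshes of Dorn and Douglas [DD21]. Its summands are iterated fiber polytopes in the sense of [BS94]. The zigzag order in the proof of loop-freeness is that of the Steinhaus–Johnson–Trotter algorithm, which is used in [BBM+24] to list the faces of permutahedra and associahedra. The cancellation of cells in §4.2 combines elementary collapses with the idea behind complicial horns [Ver08].

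### Preliminaries

Polytopes lie in $\mathbb R^d$ and need not be full-dimensional. Faces are non-empty unless stated otherwise. The face of $P$ maximizing a covector $c$ is $P^c$. The *normal cone* of a face $F$ is the relatively open cone $N_F=\{c \mid P^c=F\}$, and $\operatorname{Lin}F$ is the space of vectors parallel to $F$.

A *subcomplex* is a set of faces closed under taking faces. We write $\overline F$ for the subcomplex generated by $F$, and $K^{(k)}$ for the $k$-skeleton of $K$. The notation $K\subset K\cup F$ means that $F\notin K$ and that both $K$ and $K\cup\{F\}$ are subcomplexes.

## 2. Framed polytopes

In §2.1 we extend the orientations of [LMP25] to frames that need not be generic. We recall the associated chains and atoms in §2.2, and show in §2.3 that they are natural for refinements of normal fans.

### 2.1. Orientations

**2.1.1.** A *frame* is an ordered basis of $\mathbb R^d$. We fix one, write $x_1,\dots,x_d$ for its coordinates, and put $\pi_k=(x_1,\dots,x_k)$.

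An index $i$ is a *pivot* of a subspace $V$ if $x_i|_V$ is not in the span of $x_1|_V,\dots,x_{i-1}|_V$. We orient $V$ by $x_{i_1}\wedge\dots\wedge x_{i_k}$, where $i_1<\dots<i_k$ are its pivots. This orients $\operatorname{Lin}F$ for every face $F$ of every polytope. A facet $E$ of $F$ is in the *target* $\mathrm t(F)$ if a positive basis of $\operatorname{Lin}E$, followed by an outward vector, is a positive basis of $\operatorname{Lin}F$. Otherwise it is in the *source* $\mathrm s(F)$.

The frame is *admissible* for $P$ if every $k$-face has pivots $1,\dots,k$. In that case these are the definitions of [LMP25].

**2.1.2.** *Lemma.* Given a frame and finitely many polytopes, there is a frame admissible for all of them that induces the same orientations on their faces.

*Proof.* Take the coordinates $f_j=(-1)^{j-1}\sum_i\varepsilon^{ij}x_i$, with $\varepsilon>0$ small. By Vandermonde's formula, the coefficient of $x_{i_1}\wedge\dots\wedge x_{i_k}$ in $f_1\wedge\dots\wedge f_k$ is
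$$\prod_a\varepsilon^{i_a}\prod_{a<b}(\varepsilon^{i_a}-\varepsilon^{i_b})\ \sim\ \varepsilon^{\,ki_1+(k-1)i_2+\dots+i_k}.$$
Among the increasing sequences whose form is non-zero on a given $k$-dimensional subspace, the sequence of pivots is componentwise smallest. Its term therefore dominates. ∎

### 2.2. Chains and atoms

**2.2.1.** The chain complex $\mathrm C(K)$ of a subcomplex $K$ has its faces as a basis, with $\partial F=\sum\mathrm t(F)-\sum\mathrm s(F)$.

Steiner [Ste04] associates to it a strict $\omega$-category, which we denote $\nu K$. A $k$-cell is a table $y=(y_j^-,y_j^+)_{j\ge0}$ of non-negative $j$-chains such that $y_0^\pm$ are vertices, $\partial y_{j+1}^\pm=y_j^+-y_j^-$, and $y_j^\pm=0$ for $j>k$. Its *top chain* is $[y]=y_k^-=y_k^+$. A cell is identified with its identities. The composite $y\circ_jz$, in which $z$ comes first, is the sum of the two tables minus the table of their common $j$-boundary.

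We call $K$ *strongly loop-free* if there is no directed cycle in the graph with arrows $E\to F$ for $E\in\mathrm s(F)$ and $F\to E$ for $E\in\mathrm t(F)$. By [LMP25, §4.4] and 2.1.2, this holds exactly when $\mathrm C(K)$ is a strong Steiner diagram.

**2.2.2.** Each face $F$ has an *atom* $\langle F\rangle$, a cell of $\nu\overline F$ with top chain $F$. Suppose that the frame is admissible, and for $j<d$ put
$$H_j^\pm=\pm x_{j+1}+\operatorname{span}(x_1,\dots,x_j).$$
A face $F^c$ with $c\in H_j^\pm$ has dimension at most $j$, and on each $j$-face exactly one $c\in H_j^\pm$ is constant. The description of atoms in [LMP25, §2.4 and §4.4] reads
$$\langle F\rangle_j^\pm=\sum_{c\in H_j^\pm,\ \dim F^c=j}F^c. \tag{1}$$
The subcomplexes $\partial_j^\pm F=\bigcup_{c\in H_j^\pm}\overline{F^c}$ are the output and input $j$-boundaries of $F$ [LMP25, §2.5 and §8.2]. They support the $j$-target and the $j$-source of $\langle F\rangle$.

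### 2.3. Refinements

**2.3.1.** A polytope $Z$ *refines* $P$ if each normal cone of $Z$ lies in a normal cone of $P$. For instance, $P+Q$ refines $P$. The rule $q(Z^c)=P^c$ is then an order-preserving surjection on faces, with $\operatorname{Lin}q(G)\subseteq\operatorname{Lin}G$. Since $(Z^{c_0})^c=Z^{c_0+\varepsilon c}$ for small $\varepsilon>0$, we have
$$q(G^c)=q(G)^c. \tag{2}$$

We say that $G$ lies *over* $q(G)$. It is *essential* if $\dim G=\dim q(G)$, and *collapsed* otherwise. A generic $c\in N_F$ gives an essential face over $F$. On chains, we let $q$ send an essential face $G$ to $q(G)$, and a collapsed face to $0$.

**2.3.2.** *Lemma.* The map $q\colon\mathrm C(Z)\to\mathrm C(P)$ is a chain map. For every face $G$ we have $q\langle G\rangle=\langle q(G)\rangle$ and $q(\partial_j^\pm G)=\partial_j^\pm q(G)$.

*Proof.* By 2.1.2 we may assume that the frame is admissible for both polytopes. Let $c\in H_j^\pm$. If $q(G)^c$ has dimension $j$, then so does $G^c$. Hence (1) and (2) give $q(\langle G\rangle_j^\pm)=\langle q(G)\rangle_j^\pm$ for $j<d$, and for $j=d$ this is the definition of $q$. With $k=\dim G$, we get
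$$q(\partial G)=\langle q(G)\rangle_{k-1}^+-\langle q(G)\rangle_{k-1}^-=\partial\langle q(G)\rangle_k^+.$$
The right-hand side is the boundary of the image of the chain $G$, so $q$ is a chain map. The last assertion follows from (2). ∎

## 3. Loop-free resolutions

A *resolution* of $P$ is a strongly loop-free polytope refining $P$. We give a criterion for strong loop-freeness in §3.1, use it to construct resolutions in §3.2, and apply it to coherence polytopes in §3.3. In §3.4 we describe the faces lying over a given face.

### 3.1. Cylindrical polytopes

**3.1.1.** We frame $\ker x_1\cong\mathbb R^{d-1}$ by the coordinates $x_2,\dots,x_d$, and write $p$ for the restriction of covectors to it. The point $\mathbb R^0$ is *cylindrical*. A polytope $Z\subset\mathbb R^d$ is *cylindrical* if there is a cylindrical polytope $Z'\subset\ker x_1$ such that $p$ maps each normal cone of $Z$ onto a normal cone of $Z'$.

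**3.1.2.** *Theorem.* Cylindrical polytopes are strongly loop-free.

*Proof.* We argue by induction on $d$. For a face $G$ of $Z$, let $G'$ be the face of $Z'$ with normal cone $p(N_G)$. The map $G\mapsto G'$ preserves order, and $\operatorname{Lin}G'=\operatorname{Lin}G\cap\ker x_1$.

Call $G$ *level* if $x_1$ is constant on it. In that case $\operatorname{Lin}G$ and $\operatorname{Lin}G'$ agree as oriented spaces. Otherwise, a vector $w\in\operatorname{Lin}G$ with $x_1(w)>0$, followed by a positive basis of $\operatorname{Lin}G'$, is a positive basis of $\operatorname{Lin}G$. Let $E$ be a facet of $G$. There are two cases.

Suppose that $E$ and $G$ are both level, or that neither is. Then $E'$ is a facet of $G'$. Take $c\in N_E$ and $u\in\operatorname{Lin}G'$ with $c(u)>0$. The vector $u$ is outward both for $E$ in $G$ and for $E'$ in $G'$. If neither face is level, we can use the same $w$ for both. So $E\in\mathrm t(G)$ if and only if $E'\in\mathrm t(G')$.

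Suppose that $E$ is level and $G$ is not. Then $E'=G'$, and $E$ is the top or the bottom of $G$ with respect to $x_1$. Moving $w$ past a basis of $\operatorname{Lin}G'$ shows that, when $\dim G'$ is even, a top facet is a target and a bottom facet is a source. The roles are exchanged when $\dim G'$ is odd. In both situations
$$(-1)^{\dim G'}(\min x_1+\max x_1),$$
evaluated on faces, strictly increases along the arrow between $E$ and $G$.

Now consider a directed cycle in $Z$. If it has an arrow of the first kind, it projects to a directed cycle in $Z'$. If not, the displayed quantity increases all the way around it. Both are impossible. ∎

### 3.2. Monotone path polytopes

**3.2.1.** Consider the values of $x_1$ at the vertices of $P$, together with the midpoints between consecutive values. Let $\Sigma P\subset\ker x_1$ be the Minkowski sum, over these numbers $t$, of translates of the slices $P_t=P\cap\{x_1=t\}$. When $x_1$ is not constant on $P$, it has the normal fan of the monotone path polytope [BS92]. We define $\Sigma^2P$ from $\Sigma P$ using $x_2$, and so on.

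**3.2.2.** *Theorem.* The polytope $R(P)=P+\Sigma P+\dots+\Sigma^{d-1}P$ is cylindrical. In particular, it is a resolution of $P$.

*Proof.* We have $R(P)=P+Z'$, where $Z'=R(\Sigma P)$ is cylindrical by induction.

Let $F$ be a face of $P$. Choose one of the numbers $t$ above in the relative interior of $x_1(F)$. Then $F\cap P_t$ is a face of $P_t$ with normal cone $p(N_F)$. Since $Z'$ refines $P_t$, the cone $p(N_F)$ is a union of normal cones of $Z'$.

A normal cone of $P+Z'$ is a non-empty intersection $N_F\cap p^{-1}(N_H)$, with $H$ a face of $Z'$. Its image is $p(N_F)\cap N_H=N_H$. ∎

### 3.3. Coherence polytopes

**3.3.1.** For a set $I$ of indices, let $\Delta_I$ be the convex hull of the corresponding frame vectors. For a family $\mathcal H$ of non-empty sets, let $P_{\mathcal H}=\sum_{I\in\mathcal H}\Delta_I$, and let $\mathcal H_{>i}$ consist of the members with minimum greater than $i$. The next condition is a variant of the hyperfect elimination orders of [CHM+22].

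*Proposition.* Suppose that, for all $i$ and all $I,J\in\mathcal H$ with minimum $i$, the set $(I\cup J)\setminus\{i\}$ is empty or its simplex is refined by $P_{\mathcal H_{>i}}$. Then $P_{\mathcal H}$ is cylindrical.

*Proof.* Singletons only contribute translations, so we discard them. By induction, $Z'=P_{\mathcal H_{>1}}$ is cylindrical. Write a covector as $c=(c_1,c')$. For $I\in\mathcal H$ containing $1$, let $m_I(c')$ be the largest coordinate of $c'$ indexed by $I\setminus\{1\}$.

Let $c'$ range over a normal cone of $Z'$. By hypothesis, the set of indices attaining each $m_I$ is constant, and so is the sign of each $m_I-m_J$. The normal cones of $P_{\mathcal H}$ above this cone are therefore determined by the signs of the numbers $c_1-m_I(c')$. A pattern of signs that occurs above one $c'$ occurs above all of them. ∎

**3.3.2.** *Theorem.* Permutahedra, associahedra, multiplihedra, and graph associahedra of chordal graphs, including the operahedra, have admissible frames making them strong Steiner diagrams.

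*Proof.* By 2.1.2 and 3.1.2, it suffices to check 3.3.1 for the realizations of [Pos09] and [CP24].

For a graph associahedron, $\mathcal H$ consists of the connected sets of vertices. A chordal graph can be numbered so that the neighbors of $i$ larger than $i$ form a clique. Then $(I\cup J)\setminus\{i\}$ is empty or connected. Complete graphs give permutahedra, and paths give associahedra. Line graphs of trees are chordal and give the operahedra [LA22].

For the multiplihedron, $\mathcal H$ consists of the intervals of $\{1,\dots,n\}$ and the pairs $\{j,n+1\}$. Then $(I\cup J)\setminus\{i\}$ is an interval, possibly with $n+1$ adjoined. The maximal coordinates of a covector on such a set are determined by those on the interval and by the signs of the $c_j-c_{n+1}$. ∎

### 3.4. Fibers of a refinement

A set $S$ of faces is *paired* if it can be listed as $E_1,G_1,\dots,E_r,G_r$, where each $E_i$ is a facet of $G_i$ and every member comes after those of its proper faces that lie in $S$.

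**3.4.1.** *Lemma.* Let $c$ take distinct values on the vertices of a polytope $Q$, and let $v$ be a vertex other than the highest. The set of faces with lowest vertex $v$ is paired.

*Proof.* We use induction on $\dim Q$. These faces correspond to the faces of a vertex figure at $v$ on which $c>c(v)$, the empty face included. Perturb $c$ so that it separates the vertices of the figure. Let $w_0,w_1,\dots$ be those above $c(v)$, in decreasing order. There is at least one.

List $\emptyset$ and $w_0$ first, then the faces with lowest vertex $w_1$, then those with lowest vertex $w_2$, and so on. Each of the later groups is paired by induction. ∎

**3.4.2.** *Proposition.* Let $Z$ refine $P$, and let $G_0$ be an essential face over $F$. The set of all other faces over $F$ is paired.

*Proof.* Project $Z$ and $P$ along $\operatorname{Lin}F$. The faces over $F$ are the $Z^c$ with $c\in N_F$. They correspond to the faces over the image of $F$, and their dimensions all drop by $\dim F$. We may therefore assume that $F$ is a vertex.

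Choose a generic $c$ with $Z^c=G_0$, so that $P^c=F$. If the lowest vertex $G^{-c}$ of a face $G$ lies over $F$, then $q(G)^{-c}=F$ by (2). As $F$ is the highest vertex of $P$, this forces $q(G)=F$. Thus a face lies over $F$ exactly when its lowest vertex does. Group these faces by lowest vertex, in decreasing order, and apply 3.4.1. ∎

## 4. The Kapranov–Voevodsky conjecture

We recall what we need about weak higher categories in §4.1. In §4.2 we invert the collapsed faces of a resolution and show that one free cell remains for each face of $P$. Existence and uniqueness of $\mathcal K$ follow in §4.3. We treat products in §4.4 and compare with molecules in §4.5.

### 4.1. Weak higher categories

**4.1.1.** Let $\mathsf{Cat}_\omega$ be the $\infty$-category of $(\infty,\infty)$-categories, modelled by complete Segal $\Theta$-spaces [Rez10, BSP21, Cam23b]. The $(\infty,k)$-categories form a full subcategory closed under colimits. The objects whose spaces of cells are discrete are the *gaunt* strict $\omega$-categories, those whose only invertible cells are identities. Each $\nu K$ is gaunt, because top chains are non-negative and add under composition.

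Let $D_k$ be the free $k$-cell. *Attaching a $k$-cell* means forming a pushout along $\partial D_k\to D_k$. By completeness, a $k$-cell is invertible exactly when it factors through $D_k\to D_{k-1}$, and the factorization is then unique. Pushing out along these maps defines the *localization* of $X$ at a set of cells. Functors out of the localization are the functors out of $X$ that invert those cells. In particular, localizations are epimorphisms.

**4.1.2.** We use three results on finite strong Steiner diagrams.

(a) The strict $\omega$-category $\nu C$ is freely generated by its atoms [Ste04]. By the interchange law, an $m$-cell $y$ is then an identity or a $\circ_{m-1}$-composite of $m$-dimensional atoms whiskered by cells of lower dimension, one for each term of $[y]$.

(b) If $C$ is obtained from a subdiagram $C'$ by adding one basis element, then $\nu C$ is obtained from $\nu C'$ by attaching its atom, the pushout being taken in $\mathsf{Cat}_\omega$. This is Campion's pasting theorem [Cam23a]; see also [Mod26, Thm. 6.4.5].

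(c) The Gray tensor product on $\mathsf{Cat}_\omega$ preserves colimits in each variable, and $\nu C\otimes\nu C'\simeq\nu(C\otimes C')$ naturally [Cam23b]. The diagram $C\otimes C'$ is strong Steiner, and its atoms are the tensor products of atoms [Ste04, Ex. 3.10].

### 4.2. Inverting the collapsed faces

**4.2.1.** Fix a resolution $Z$ of $P$. For a subcomplex $A$ of $Z$, let $L(A)$ be the localization of $\nu A$ at the atoms of its collapsed faces. For a subcomplex $K$ of $P$, let $Z_K=q^{-1}(K)$.

Let $y$ be an $m$-cell of $\nu A$, with $m\ge1$ and $q[y]=0$. Every face in $[y]$ is then collapsed, so $y$ becomes invertible in $L(A)$ by 4.1.2(a).

**4.2.2.** *Lemma.* Let $A\subset A\cup E\subset A\cup E\cup G$, where $E$ is a facet of $G$ and both lie over the same face $F$. Then $L(A)\to L(A\cup E\cup G)$ is an equivalence.

*Proof.* Put $m=\dim E$, and note that $G$ is collapsed. We treat the case $E\in\mathrm s(G)$, the other being symmetric.

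The target of $\langle G\rangle$ is an $m$-cell $t$ of $\nu A$. Its source is an $m$-cell of $\nu(A\cup E)$ whose top chain contains $E$ once. By 4.1.2(a), the source equals $z_m$, where
$$z_0=\langle E\rangle,\qquad z_i=u_i\circ_{i-1}z_{i-1}\circ_{i-1}v_i\quad(1\le i\le m), \tag{3}$$
for some $i$-cells $u_i,v_i$ of $\nu A$, possibly identities.

We claim that every $u_i$ and $v_i$ is invertible in $L(A)$. By 2.3.2, both $q\langle E\rangle$ and $q\langle G\rangle$ equal $\langle F\rangle$. Since $\dim F\le m$, it follows that $qz_m=qz_0$.

Suppose that $qz_i=qz_0$ for some $i\ge1$. Whiskering by cells of dimension less than $i$ does not change the entries of degree $i$. So the entries of $z_i$ in degree $i$ exceed those of $z_0$ by $[u_i]+[v_i]$. Hence $q[u_i]+q[v_i]=0$, and both terms vanish because they are non-negative. Thus $qu_i$ and $qv_i$ are identities, and $qz_{i-1}=qz_i=qz_0$. The claim follows by descending induction and 4.2.1.

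Now let $\varphi\colon L(A)\to Y$ be any functor. We show that its space of extensions to $L(A\cup E\cup G)$ is contractible.

By 4.1.2(b), its extensions over $E$ form the space $\mathcal E$ of $m$-cells of $Y$ with boundary $\varphi(\partial\langle E\rangle)$. Let $\mathcal E'$ be the space of $m$-cells parallel to $\varphi(t)$. Whiskering as in (3) defines a map $\kappa\colon\mathcal E\to\mathcal E'$. All the whiskers are invertible, so $\kappa$ is an equivalence and reflects invertibility.

By 4.1.2(b) again, an extension over $E$ and $G$ that inverts $G$ consists of a cell $e\in\mathcal E$ and an invertible cell from $\kappa(e)$ to $\varphi(t)$. By completeness, these pairs form the homotopy fiber of $\kappa$ over $\varphi(t)$, which is contractible.

It remains to check that $e$ is invertible when $E$ is collapsed. In that case $m>\dim F$, so $q[t]=0$. Then $\varphi(t)$ is invertible, and so are $\kappa(e)$ and $e$. ∎

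**4.2.3.** *Theorem.* Let $K\subset K\cup F$ in $P$, with $\dim F=k$, and let $G_0$ be an essential face over $F$. Then $L(Z_{K\cup F})$ is obtained from $L(Z_K)$ by attaching the $k$-cell $\langle G_0\rangle$. If $k>0$, its source and target come from the parts of $Z$ over $\partial_{k-1}^-F$ and $\partial_{k-1}^+F$, and their top chains map to $\sum\mathrm s(F)$ and $\sum\mathrm t(F)$.

*Proof.* The proper faces of $G_0$ lie over proper faces of $F$, so $Z_K\cup G_0$ is a subcomplex. Localization commutes with pushouts. Hence, by 4.1.2(b), $L(Z_K\cup G_0)$ is obtained from $L(Z_K)$ by attaching $\langle G_0\rangle$.

By 3.4.2, the remaining faces over $F$ can be added in pairs. By 4.2.2, each pair induces an equivalence. The last sentence follows from 2.3.2. ∎

**4.2.4.** *Corollary.* Let $X$ be a functor from the subcomplexes of some $K_0\subseteq\overline P$ to $\mathsf{Cat}_\omega$, with $X(\emptyset)=\emptyset$. Let $f\colon\nu Z_K\to X(K)$ be natural in $K$. Suppose that $X(K\cup F)$ is obtained from $X(K)$ by attaching $f\langle G_0\rangle$ whenever $G_0$ is essential over $F$. Then $f$ induces equivalences $L(Z_K)\simeq X(K)$.

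*Proof.* The category $X(\overline F)$ is built from cells of dimension at most $\dim F$, so all its higher cells are invertible. Thus $f$ inverts the collapsed faces and factors through $L$. Conclude by induction on $K$, using 4.2.3. ∎

### 4.3. Existence and uniqueness

**4.3.1.** Let $\mathcal P$ be the set of pairs $(P,K)$, with $P\subset\mathbb R^d$ a polytope and $K$ a subcomplex. It is preordered by $(P',K')\le(P,K)$ if $P'$ refines $P$ and $q(K')\subseteq K$. By 2.3.2, $\nu$ is a functor on $\mathcal P$.

A *pasting functor* is a functor $X\colon\mathcal P\to\mathsf{Cat}_\omega$, with a natural transformation $\tau\colon X\to\nu$, satisfying two conditions.

1. *Freeness.* We have $X(P,\emptyset)=\emptyset$. For $K\subset K\cup F$, the category $X(P,K\cup F)$ is obtained from $X(P,K)$ by attaching a cell of dimension $\dim F$, which $\tau$ sends to $\langle F\rangle$.
2. *Compatibility with refinement.* Suppose moreover that $(P',K')\le(P,K)$ and $K'\subset K'\cup G$, with $G$ essential over $F$. Then $X(P,K\cup F)$ is the pushout of $X(P,K)\leftarrow X(P',K')\to X(P',K'\cup G)$.

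**4.3.2.** *Theorem.* There is a pasting functor $\mathcal K$, and it is unique up to a contractible space of equivalences. For every resolution $Z$ of $P$, we have $\mathcal K(P,K)\simeq L(Z_K)$.

*Proof.* We first compare two resolutions $Z'$ and $Z$ of $P$, where $Z'$ refines $Z$. Apply 4.2.4 to the resolution $Z'$ of $Z$ and to $X=\nu$. Its hypothesis holds by 2.3.2 and 4.1.2(b). So $\nu Z_K$ is the localization of $\nu Z'_K$ at the faces collapsed in $Z$. The other faces of $Z'$ collapsed in $P$ are the essential faces over the faces of $Z$ collapsed in $P$. Inverting these too gives $L(Z'_K)\simeq L(Z_K)$.

For existence, let $\mathcal T$ be the set of triples $(Z,P,K)$ with $Z$ a resolution of $P$, preordered componentwise. Then $L(Z_K)$ is a functor on $\mathcal T$. Let $\mathcal K$ be its left Kan extension along the projection $\mathcal T\to\mathcal P$.

This projection is a cocartesian fibration, since a resolution of $P'$ resolves every polytope that $P'$ refines. Hence $\mathcal K(P,K)$ is the colimit of $L(Z_K)$ over the resolutions of $P$. By 3.2.2, resolutions exist, and any two, $Z_1$ and $Z_2$, are refined by a third, $R(Z_1+Z_2)$. So the indexing preorder is contractible. All transition maps are equivalences, and therefore $\mathcal K(P,K)\simeq L(Z_K)$.

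The functors $q\colon\nu Z_K\to\nu K$ send collapsed atoms to identities, and so induce $\tau$. Freeness is 4.2.3. For compatibility, take a resolution of $P'$ and an essential face $G_0$ over $G$. It is also essential over $F$. By 4.2.3, adding $G$ and adding $F$ both amount to attaching $\langle G_0\rangle$, so the square is a pushout.

For uniqueness, let $X$ be a pasting functor. On subcomplexes of a strongly loop-free polytope, $\tau$ is an equivalence, by freeness, 4.1.2(b) and induction. We obtain functors
$$\nu Z_K\simeq X(Z,Z_K)\longrightarrow X(P,K), \tag{4}$$
natural on $\mathcal T$. By compatibility, they satisfy the hypothesis of 4.2.4. They therefore induce an equivalence $\mathcal K\simeq X$ over $\nu$.

Finally, the restriction of a map of pasting functors to the pairs $(Z,Z_K)$ is determined by $\tau$. The maps (4) are epimorphisms, so this restriction determines the map. ∎

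**4.3.3.** We write $\mathcal K(P)=\mathcal K(P,\overline P)$. For a face $F$, we have $\mathcal K(P,\overline F)\simeq\mathcal K(F)$. Indeed, an essential face of $Z$ over $F$ is a resolution of $F$, and 4.2.4 applies to it with $X=\mathcal K(P,-)$.

### 4.4. Gray products

**4.4.1.** Let $P\subset\mathbb R^d$ and $Q\subset\mathbb R^e$, and frame $\mathbb R^{d+e}$ by concatenation. A positive basis for a face $F\times G$ is one for $F$ followed by one for $G$. Hence
$$\partial(F\times G)=F\times\partial G+(-1)^{\dim G}\,\partial F\times G,$$
and $\mathrm C(P\times Q)\cong\mathrm C(Q)\otimes\mathrm C(P)$. By 2.1.2, the same holds for a suitable admissible frame.

*Theorem.* There is an equivalence $\mathcal K(P\times Q)\simeq\mathcal K(Q)\otimes\mathcal K(P)$.

*Proof.* Let $Z$ and $W$ resolve $P$ and $Q$. By 4.1.2(c), $Z\times W$ resolves $P\times Q$. For subcomplexes $K$ of $P$ and $J$ of $Q$, we have natural functors
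$$\nu(Z_K\times W_J)\simeq\nu W_J\otimes\nu Z_K\longrightarrow L(W_J)\otimes L(Z_K). \tag{5}$$

Consider $K\subset K\cup F$ and $J\subset J\cup G$, with $\dim F=k$ and $\dim G=l$. Let $F_0$ and $G_0$ be essential over $F$ and $G$. By 4.1.2(b) and (c), the pushout product of $\partial D_l\to D_l$ and $\partial D_k\to D_k$ attaches the top atom of $D_l\otimes D_k$. By 4.2.3, the category $L(W_{J\cup G})\otimes L(Z_{K\cup F})$ is thus obtained from the pushout of the three smaller products by attaching the image of $\langle F_0\times G_0\rangle$.

In particular, $L(W_{\overline G})\otimes L(Z_{\overline F})$ is built from cells of dimension at most $k+l$. So (5) inverts the collapsed faces and factors through $L(Z_K\times W_J)$. By 4.2.3 for $Z\times W$, the latter categories are built by the same pushouts and the same attachments. Induction on $K$ and $J$ finishes the proof. ∎

### 4.5. Molecules

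**4.5.1.** A framed polytope is a regular directed complex [LMP25, §8.5]. Each subcomplex $K$ therefore has a strict $\omega$-category $\mathrm{Mol}_{/K}$ of molecules [Had24]. We call $K$ *frame-acyclic* if it has frame-acyclic molecules in the sense of [Had24]. We use this notion only through the following facts.

- Complexes of dimension at most $3$ are frame-acyclic [Had24, Thm. 8.4.11].
- Complexes without cellular loops are frame-acyclic, and for them $\mathrm{Mol}_{/K}\cong\nu K$ [LMP25, §8.5].
- If $K$ is frame-acyclic, then $\mathrm{Mol}_{/K}$ is built by attaching its atoms, both strictly and in $\mathsf{Cat}_\omega$ [Cha26].

**4.5.2.** *Proposition.* If $K$ is frame-acyclic, then $\mathcal K(P,K)\simeq\mathrm{Mol}_{/K}$. If $P$ has no cellular loops, then $\mathcal K(P)\simeq\nu\overline P$.

*Proof.* A closed order-preserving map of regular directed complexes induces a functor on molecules if it preserves the boundaries $\partial_j^\pm$ of elements and is final on each of them [Had24, §6.2].

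Let $Z$ resolve $P$. The map $q$ is closed by (2), and preserves boundaries by 2.3.2. For finality, take $E\in\partial_j^\pm q(G)$. We must show that the faces $G'\in\partial_j^\pm G$ with $E\subseteq q(G')$ form a connected poset. Each of them lies in some $G^c$ with $c\in H_j^\pm$ and $E\subseteq q(G)^c$. These covectors form a non-empty convex set. Along a segment in that set, successive faces $G^c$ are comparable, which gives connectedness.

We obtain functors $\nu Z_K\cong\mathrm{Mol}_{/Z_K}\to\mathrm{Mol}_{/K}$ sending the atom of $G$ to that of $q(G)$. Now apply 4.2.4. ∎

## 5. A polytope whose higher category is not strict

We construct in §5.1 a polytope with three $4$-faces, any two of which can be applied simultaneously, but not all three. The six orders in which they can be applied form a hexagon of interchanges. In §5.2 we build a category in which this hexagon has no filling, and in §5.3 we conclude. The mechanism is related to [Had24, Ex. 8.2.20]. The geometry starts from the realization of Lee's twisted prism in [LMP25, §3.4].

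### 5.1. The polytope

**5.1.1.** Indices are taken modulo $3$. Let $o,a_1,a_2,a_3,b_1,b_2,b_3$ be the vertices of a simplex in $\mathbb R^6$, with $o=0$. Let $\pi\colon\mathbb R^6\to\mathbb R^3$ be the linear map with
$$\pi a_i=10e_i,\qquad \pi b_1=(7,3,2),\quad\pi b_2=(2,7,3),\quad\pi b_3=(3,2,7).$$
Its kernel contains the vectors $r_i=17a_i+20b_{i+1}-2o-5a_{i+1}-30b_i$. Put
$$p_i=\tfrac13(o+a_{i+1}+b_i)+r_i,\qquad A_i=\operatorname{conv}(o,a_i,a_{i+1},b_i,b_{i+1},p_i),$$
and let $P$ be the convex hull of all ten points.

Consider twice the barycentric coordinate of $a_{i+2}$ plus that of $b_{i+2}$. This function vanishes on $A_i$. It is positive at the other four points, since its linear part takes the values $10$ on $r_{i+1}$ and $4$ on $r_{i+2}$. So $A_i$ is a $4$-face of $P$.

The definition of $p_i$ shows that $A_i$ is a bipyramid over $[o\,a_{i+1}b_ip_i]$, with apexes $a_i$ and $b_{i+1}$. Its image $Q_i$ in $\mathbb R^3$ is a bipyramid over the image of $[o\,a_{i+1}b_i]$. The two facets of $A_i$ that miss $p_i$ tile $Q_i$, and so do the other six. We call these two tilings the *sides* of $A_i$. Each side has a *lower half*, made of the tetrahedra containing $a_i$, and an *upper half*, made of those containing $b_{i+1}$.

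**5.1.2.** Regard $v=(1,1,1)$ as pointing upwards. We have
$$20v=\pi(10b_i-5a_i-a_{i+1}-4o),\qquad 170v=\pi(10b_i+50b_{i+1}-21a_{i+1}-39o),$$
and in each expression the coefficients sum to zero. The lower facets of a tetrahedron are those opposite the vertices with positive coefficient. Call $[o\,a_ia_{i+1}]$ the *floor* of $Q_i$, and put $w_i=[o\,a_ib_i]$. We read off two facts.

- The lower half of $Q_i$ rests only on its floor, and $w_i$ is one of its upper facets.
- The upper half of $Q_i$ rests on the lower half and on $w_{i+1}$.

In particular, $Q_i$ lies above $Q_{i+1}$ along $w_{i+1}$, for all three values of $i$.

These facts survive a small perturbation. We fix an admissible frame for $P$ such that $\pi_3$ is close to $\pi$, in coordinates of $\mathbb R^3$ having $v$ as third basis vector. From now on $Q_i=\pi_3(A_i)$. The sides of $A_i$ are its source and its target, in some order.

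**5.1.3.** *Lemma.* No face occurs twice in the top chain of a cell of $\nu\overline P$. If $A_1,A_2,A_3$ all occur in a composite $y\circ_2z$ of $4$-cells, then they all occur in $y$ or they all occur in $z$.

*Proof.* We ignore sets of measure zero. Let $y$ be a cell. We claim that the faces in $y_j^-$, counted with multiplicity, project under $\pi_j$ to a tiling of a set $S_j(y)$, and that so do those in $y_j^+$. We also claim that $S_j(y)$ is the region over $S_{j-1}(y)$ lying above $\pi_j(y_{j-1}^-)$ and below $\pi_j(y_{j-1}^+)$.

To see this, move up a generic vertical line in $\mathbb R^j$ and count the faces of $y_j^\pm$ covering the moving point. Faces are entered through sources and left through targets, and $\partial y_j^\pm=y_{j-1}^+-y_{j-1}^-$. So the count increases on $y_{j-1}^-$ and decreases on $y_{j-1}^+$. By induction, the line meets each of these once, or meets neither. The count is non-negative, and the claims follow.

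Suppose now that the $A_i$ are divided between $y$ and $z$. For some $i$, the face $A_i$ occurs in $z$ and $A_{i+1}$ occurs in $y$. Then $Q_i\subseteq S_3(z)$ and $Q_{i+1}\subseteq S_3(y)$. On each vertical line $S_3(z)$ lies below $S_3(y)$, which contradicts 5.1.2. ∎

### 5.2. An obstruction

**5.2.1.** Let $M=\nu P^{(4)}$. The $4$-dimensional generators of an object $\theta\in\Theta_4$ are arranged in *columns*, the maximal $\circ_3$-composable sequences.

Call a functor $x\colon\theta\to M$ *full* if each $A_i$ occurs in the image of some generator. By 5.1.3, that generator is unique. The three generators so obtained lie in one column. Indeed, the total composite of $\theta$ can be written as a $\circ_2$-composite with at most one column in each factor, and 5.1.3 applies.

If $x$ is not full, put $Y_x=\mathbb R^3$. If $x$ is full, let $Y_x$ be the set of triples $(t_1,t_2,t_3)$, not all equal, such that $t_i<t_j$ whenever $A_i$ occurs in an earlier generator of the column than $A_j$.

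For $f\colon\theta'\to\theta$ we have $Y_x\subseteq Y_{xf}$. For if $xf$ is full then so is $x$, and successive generators of a column of $\theta'$ select successive intervals in each column of $\theta$. Thus
$$Y(\theta)=\coprod_{x\colon\theta\to M}Y_x$$
is a presheaf of spaces on $\Theta_4$, with a map to $M$.

**5.2.2.** *Lemma.* The presheaf $Y$ is an $(\infty,4)$-category. There is a functor $\varphi$ from the maximal sub-$(\infty,4)$-category of $\mathcal K(P)$ to $Y$ that lifts $\tau$ on the generators of dimension at most $4$.

*Proof.* If all three $A_i$ occur in one generator $g$, then $Y_x=Y_{x|g}$ is the complement of the diagonal. In every other case $Y_x$ is convex and non-empty. This gives the Segal conditions. Completeness follows because $M$ is gaunt and $Y_x$ is contractible whenever no $4$-face occurs in $x$.

The spaces $Y_x$ are contractible over atoms and over their boundaries. By freeness, $\tau$ lifts to a functor $\mathcal K(P,P^{(4)})\to Y$.

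To extend it over the remaining faces, adjoin to $Y$ a zero $5$-cell between any two parallel $4$-cells, and then a zero $6$-cell between any two parallel $5$-cells. Formally, change enrichment [GH15] along the lax symmetric monoidal functor $S\mapsto S\sqcup\{0\}$, first on spaces of $5$-cells and then on spaces of $6$-cells. Zero cells are not invertible, so the maximal sub-$(\infty,4)$-category is still $Y$. By freeness, our functor extends to $\mathcal K(P)$ by sending the remaining generators to zero cells. Restricting the extension gives $\varphi$. ∎

### 5.3. The hexagon

**5.3.1.** Let $K$ be the $3$-skeleton of $\overline{A_1}\cup\overline{A_2}\cup\overline{A_3}$. Let $N$ be the $3$-dimensional regular directed complex obtained by gluing the framed polytopes $Q_i$ to $K$ along their boundaries.

*Lemma.* For each $i$, choose either $Q_i$ or a side of $A_i$, choosing a side at least once. The chosen cells generate a molecule in $N$.

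*Proof.* Suppose that a side of $A_k$ is chosen. Start with the surface formed by the three floors. By 5.1.2, we can stack on it the following pieces, in order: the lower half for $k$, the choice for $k-1$, the choice for $k+1$, and the upper half for $k$. The tetrahedra within a piece can be stacked one at a time, because the source and the target of a $4$-polytope contain no $2$-loops [LMP25, §8.4].

At each step, the source of the new cell lies in the current surface. The shadow of this cell and the other triangles of the surface tile a triangle by convex polygons. Such a tiling is a planar pasting scheme [Pow90], so the cell and the surface together form a molecule. Pasting these molecules along the successive surfaces gives the claim. ∎

**5.3.2.** *Theorem.* The space of $4$-cells of $\mathcal K(P)$ is not discrete.

*Proof.* Suppose that it is. The spaces of lower cells are retracts of it, so the maximal sub-$(\infty,4)$-category $X$ of $\mathcal K(P)$ is gaunt. By 4.5.2 there is a functor $\mathrm{Mol}_{/K}\to X$. The generator $\alpha_i$ of $A_i$ goes from the image of one side of $A_i$ to the image of the other.

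We first construct a commutative cube of $4$-cells. Let $\widehat X$ be the strict $3$-category that agrees with $X$ up to dimension $2$ and whose $3$-cells are the $4$-cells of $X$. Let each $\gamma_i$ be $\alpha_i$ or the identity of one of its ends. By 4.5.1, $\mathrm{Mol}_{/N}$ is freely generated over $\mathrm{Mol}_{/K}$ by the $Q_i$. So there is a unique extension
$$\mathrm{Mol}_{/N}\to\widehat X,\qquad V\mapsto V[\gamma],$$
with $Q_i\mapsto\gamma_i$. By uniqueness and the interchange law, $V[\gamma'\circ_3\gamma]=V[\gamma']\circ_3V[\gamma]$. Also by uniqueness, taking $\gamma_i$ to be the identity of a side has the same effect as replacing $Q_i$ by that side in $V$.

The molecules of 5.3.1 containing zero, one or two of the $Q_i$ are indexed by the vertices, edges and squares of a cube. Substitute $\alpha_i$ for $Q_i$ in each. The vertices give $3$-cells of $X$ and the edges give $4$-cells between them. By the two properties above, all six squares commute. We obtain a functor from the poset $\{0<1\}^3$ to a category of $3$-cells and $4$-cells of $X$.

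An ordered partition $\sigma$ of $\{1,2,3\}$ determines a chain from the bottom of the cube to its top. This chain is a functor $x_\sigma\colon\theta_\sigma\to X$, where $\theta_\sigma$ is a column with one generator for each block. These functors are compatible with merging adjacent blocks. Applying $\varphi$ gives a point in the homotopy limit of the spaces $Y_\sigma=Y_{\tau x_\sigma}$.

For the partition with one block, $Y_\sigma$ is the complement $U$ of the diagonal in $\mathbb R^3$, which is homotopy equivalent to a circle. The partitions with two blocks give six convex open sectors covering $U$. Consecutive sectors meet in the six chambers given by the partitions with three blocks, and there are no other intersections.

Let $B$ be the poset of partitions with at least two blocks. Our point in the homotopy limit gives the first map in
$$|B|\longrightarrow\operatorname*{hocolim}_{\sigma\in B}Y_\sigma\longrightarrow U.$$
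Both maps are equivalences: the first because these $Y_\sigma$ are contractible, and the second by the description of the cover. But the point is also defined on the partition with one block, so the composite extends over the cone on $|B|$. Hence $U$ is contractible, a contradiction. ∎

**5.3.3.** *Corollary.* The framed polytope $P$ is not frame-acyclic.

*Proof.* Otherwise $\mathcal K(P)\simeq\mathrm{Mol}_{/P}$ by 4.5.2, and this category is gaunt. ∎

**5.3.4.** *Remark.* The construction of $\mathcal K(P)$ uses the normal fan of $P$ and the frame. By 4.5.2, for frame-acyclic polytopes the result depends only on the oriented face lattice. We do not know whether this holds in general.

## References

- [BBM+24] N. Behrooznia, S. Brenner, A. Merino, T. Mütze, C. Rieck, F. Verciani. *Listing faces of polytopes.* arXiv:2412.02584.
- [BKS94] L. Billera, M. Kapranov, B. Sturmfels. *Cellular strings on polytopes.* Proc. Amer. Math. Soc. 122 (1994).
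- [BS92] L. Billera, B. Sturmfels. *Fiber polytopes.* Ann. of Math. 135 (1992).
- [BS94] L. Billera, B. Sturmfels. *Iterated fiber polytopes.* Mathematika 41 (1994).
- [BSP21] C. Barwick, C. Schommer-Pries. *On the unicity of the theory of higher categories.* J. Amer. Math. Soc. 34 (2021).
- [Cam23a] T. Campion. *An $(\infty,n)$-categorical pasting theorem.* arXiv:2311.00200.
- [Cam23b] T. Campion. *The Gray tensor product of $(\infty,n)$-categories.* arXiv:2311.00205.
- [Cha26] C. Chanavat. *A strengthened $(\infty,n)$-categorical pasting theorem.* arXiv:2603.22242.
- [CHM+22] J. Cardinal, H. Hoang, A. Merino, O. Mička, T. Mütze. *Combinatorial generation via permutation languages. V. Acyclic orientations.* arXiv:2212.03915.
- [CP24] F. Chapoton, V. Pilaud. *Shuffles of deformed permutahedra, multiplihedra, constrainahedra, and biassociahedra.* Ann. H. Lebesgue 7 (2024).
- [DD21] C. Dorn, C. Douglas. *Framed combinatorial topology.* arXiv:2112.14700.
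- [GH15] D. Gepner, R. Haugseng. *Enriched $\infty$-categories via non-symmetric $\infty$-operads.* Adv. Math. 279 (2015).
- [GH26] D. Gepner, H. Heine. *An oriented Street–Roberts conjecture.* arXiv:2606.29373.
- [Had24] A. Hadzihasanovic. *Combinatorics of higher-categorical diagrams.* arXiv:2404.07273.
- [KV91] M. Kapranov, V. Voevodsky. *Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results).* Cahiers Topologie Géom. Différentielle Catég. 32 (1991).
- [LA22] G. Laplante-Anfossi. *The diagonal of the operahedra.* Adv. Math. 405 (2022).
- [LMP25] G. Laplante-Anfossi, A. Medina-Mardones, A. Padrol. *Framed polytopes and higher categories.* arXiv:2510.12937.
- [Mod26] *The moduli of pasting diagrams for $(\infty,n)$-categories.* arXiv:2612.47110.
- [Pos09] A. Postnikov. *Permutohedra, associahedra, and beyond.* Int. Math. Res. Not. (2009).
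- [Pow90] A. J. Power. *A 2-categorical pasting theorem.* J. Algebra 129 (1990).
- [Rez10] C. Rezk. *A Cartesian presentation of weak $n$-categories.* Geom. Topol. 14 (2010).
- [Ste04] R. Steiner. *Omega-categories and chain complexes.* Homology Homotopy Appl. 6 (2004).
- [Ver08] D. Verity. *Weak complicial sets I. Basic homotopy theory.* Adv. Math. 219 (2008).
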